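\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{eg}{Example}

\newcommand\la\lambda
\newcommand\gs\geqslant
\newcommand\ls\leqslant
\newcommand\bbf{\mathbb{F}}
\newcommand\bbn{\mathbb{N}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\bbz{\mathbb{Z}}
\newcommand\hh{\mathcal{H}}
\newcommand\calo{\mathcal{O}}
\newcommand\call{\mathcal{L}}
\newcommand\sn{\mathfrak{S}_n}
\newcommand\fka{\mathfrak{a}}
\newcommand\fkr{\mathfrak{r}}
\newcommand\dn[1]{^{\downarrow #1}}
\newcommand\dep{\operatorname{dep}}
\newcommand\Res{\operatorname{Res}}

\begin{document}

\title{Disconnected ladders and diagonal hooks:\\ a short proof of a theorem of Fayers and Lyle}
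\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fayers and Lyle proved that a Specht module for the Iwahori--Hecke algebra of type $A$ at $q=-1$ is reducible whenever its partition has a disconnected ladder. We give a short proof, valid over every field, by comparing diagonal hooks.
\end{abstract}

\section{Introduction}

Let $\bbf$ be a field and $q$ a non-zero element of $\bbf$. The \emph{Iwahori--Hecke algebra} $\hh_{\bbf,q}(\sn)$ is a deformation of the group algebra of the symmetric group, and it has a \emph{Specht module} for each partition of $n$. The irreducible Specht modules have been classified for $q\neq-1$. The case $q=-1$ behaves differently, and a basic result here is the theorem of Fayers and Lyle \cite{fl} that a partition with a disconnected ladder labels a reducible Specht module. This theorem is an input to the later work \cite{f,fl2} on the classification.

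The only previous proof we know is the original one. It divides the partitions into several families, which are treated using Ariki's theorem and calculations in the Fock space, the decomposition numbers of Rouquier blocks, the Carter criterion, James's regularisation theorem, and two constructions of homomorphisms. The proof in this paper uses none of these. It rests on a single criterion (Corollary \ref{crit}): the Specht module is reducible if some removable node can be moved to an addable position of the same residue in a later diagonal hook. Apart from classical facts about Specht modules and their characters, we quote only the general branching theorem for simple modules, on which the original proof also draws. From \cite{fl} we keep the idea of an induction which removes all the removable nodes of one residue, and the idea of comparing two partitions which differ by one node.

The paper is arranged as follows. Section \ref{mainsec} contains the definitions and the statement of the theorem, and Section \ref{backsec} collects the background we need. In Section \ref{hooksec} we find composition factors which occur only in Specht modules labelled by hooks, and in Section \ref{diagsec} we use them to prove the criterion. The theorem is deduced in Section \ref{pfsec}.

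\section{The main result}\label{mainsec}

\subsection{Algebras, partitions and Specht modules}

Given a commutative ring $R$ and a unit $q\in R$, the $R$-algebra $\hh_{R,q}(\sn)$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid relations of type $A$ and the relations $(T_j-q)(T_j+1)=0$. It has the usual basis $\{T_w\mid w\in\sn\}$, and for $n=0$ it is just $R$. For a partition $\la$ of $n$, let $S^\la_{R,q}$ be the Specht module of Dipper and James \cite{dj}. It is free of finite rank over $R$, and its construction commutes with change of ring. The module $S^{(n)}_{R,q}$ is the \emph{trivial module}, which has rank one with each $T_j$ acting as $q$.

We identify $\la$ with its Young diagram $\{(a,b)\in\bbn^2\mid b\ls\la_a\}$, and call the elements of $\bbn^2$ \emph{nodes}. A node is \emph{removable} or \emph{addable} if it can be deleted from or adjoined to $\la$, respectively, to give another partition. The \emph{residue} of $(a,b)$ is $b-a$ modulo $2$, and an \emph{$i$-node} is a node of residue $i$. A \emph{hook} is a non-empty partition not containing the node $(2,2)$.

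\subsection{Statement of the theorem}

The $l$th \emph{ladder} is the set $\call_l=\{(a,b)\in\bbn^2\mid a+b=l+1\}$. All its nodes have the same residue. The $l$th ladder of $\la$ is $\call_l\cap\la$, and it is \emph{disconnected} if there are $1\ls a<b<c\ls l$ with
\begin{equation}\label{disc}
(a,l+1-a)\in\la,\qquad(b,l+1-b)\notin\la,\qquad(c,l+1-c)\in\la.
\end{equation}
Our aim is to prove the following result, which is \cite[Theorem 2.1]{fl}.

\begin{thm}\label{main}
Let $\bbf$ be any field, and let $\la$ be a partition with a disconnected ladder. Then $S^\la_{\bbf,-1}$ is reducible.
\end{thm}

\section{Background results}\label{backsec}

\subsection{Reduction to the rational field}\label{ratsec}

Suppose $N$ is a non-zero proper submodule of $S^\la_{\bbq,-1}$. Then $N\cap S^\la_{\bbz,-1}$ is a non-zero proper submodule of $S^\la_{\bbz,-1}$ with torsion-free quotient. Tensoring it with a field $\bbf$ therefore gives a non-zero proper submodule of $S^\la_{\bbf,-1}$. So it is enough to prove Theorem \ref{main} for $\bbf=\bbq$, and from now on we write
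\[\hh_n=\hh_{\bbq,-1}(\sn),\qquad S^\la=S^\la_{\bbq,-1}.\]
The algebra $\hh_n$ is cellular, so its simple modules are absolutely simple \cite[Chapters 2 and 3]{mathas}. In particular, the simple modules for $\hh_h\otimes\hh_{n-h}$ are the tensor products of simple modules.

We write $[M]$ for the class of a module $M$ in the Grothendieck group, and $[M:D]$ for the composition multiplicity of a simple module $D$. The notation $[M]\ls[N]$ means that $[M:D]\ls[N:D]$ for every $D$.

\subsection{The generic algebra}\label{gensec}

Let $t$ be an indeterminate, and put $K=\bbq(t)$ and $\pi=t+1$. Let $\calo$ be the localisation of $\bbq[t]$ at the prime ideal $(\pi)$, so that $\hh_n$ is the reduction modulo $\pi$ of $\hh_{\calo,t}(\sn)$. We use three standard facts, for which we refer to \cite[Chapters 7--9]{gp}.
\begin{enumerate}
\item[(G1)] The algebra $\hh_{K,t}(\sn)$ is split semisimple, and the $S^\la_{K,t}$ are its distinct simple modules. Putting $t=1$ in the character of $S^\la_{K,t}$ gives the irreducible character $\chi^\la$ of $\sn$.
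\item[(G2)] If $L$ is an $\calo$-free module of finite rank for $\hh_{\calo,t}(\sn)$, or for a parabolic subalgebra, then $[L/\pi L]$ depends only on the isomorphism type of $K\otimes L$.
\item[(G3)] (The Schur relations.) Suppose $M$ is a finite-dimensional $\hh_{K,t}(\sn)$-module, $u\in M$, and $\phi:M\to K$ is linear. Then, with $\ell$ denoting the length function, the element
\[\sum_{w\in\sn}\phi(T_wu)\,t^{-\ell(w)}T_{w^{-1}}\]
annihilates every $S^\la_{K,t}$ which is not a constituent of $M$.
\end{enumerate}

By (G1) and (G2), restriction to the parabolic subalgebra $\hh_h\otimes\hh_{n-h}$ obeys the same rule as for the symmetric group:
\begin{equation}\label{lr}
[\Res S^\la]=\sum_{|\kappa|=h,\ |\sigma|=n-h}c^\la_{\kappa\sigma}\,[S^\kappa\otimes S^\sigma].
\end{equation}
We need only two properties of the Littlewood--Richardson coefficients $c^\la_{\kappa\sigma}$ \cite[\S I.5]{mac}. They vanish unless $\kappa\subseteq\la$; and if $\kappa\subseteq\la$ and $\la\setminus\kappa$ is a translate of a partition $\tau$, then $c^\la_{\kappa\sigma}=\delta_{\sigma\tau}$.

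\subsection{Branching rules}

For $i\in\{0,1\}$, let $e_i$ and $f_i$ be the usual $i$-restriction and $i$-induction functors. They are exact and biadjoint, and their $r$th powers are direct sums of $r!$ copies of exact functors $e_i^{(r)}$ and $f_i^{(r)}$. The branching rule for Specht modules \cite[\S6.1]{mathas} gives
\begin{equation}\label{branch}
[e_i^{(r)}S^\la]=\sum_\sigma[S^\sigma],
\end{equation}
where $\sigma$ runs over the partitions obtained by deleting $r$ of the removable $i$-nodes of $\la$. For simple modules we quote the following result, which goes back to Kleshchev and to Grojnowski and Vazirani \cite{gv}.

\begin{thm}[{\cite[Proposition 5.20 and \S7.2]{cr}}]\label{simple}
Suppose $D$ is a simple $\hh_n$-module, and $r$ is maximal such that $e_i^{(r)}D\neq0$. Then $C=e_i^{(r)}D$ is simple, and $f_i^{(r)}C$ has a simple cosocle.
\end{thm}

By adjunction this cosocle is $D$, so $D$ is determined by $i$, $r$ and $C$.

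Write $\la\dn i$ for the partition obtained by deleting all the removable $i$-nodes of $\la$. The next lemma is a standard consequence of Theorem \ref{simple}. Its first part is also used in \cite{fl}, where it is deduced from \cite[Lemma 2.13]{bk}.

\begin{lemma}\label{move}
Suppose $S^\la$ is irreducible and $i\in\{0,1\}$.
\begin{enumerate}
\item $S^{\la\dn i}$ is irreducible.
\item If $\fkr$ is a removable $i$-node and $\fka$ an addable $i$-node of $\la$, then $\mu=(\la\setminus\{\fkr\})\cup\{\fka\}$ is a partition, and $[S^\la]\ls[S^\mu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the number of removable $i$-nodes of $\la$, and put $C=S^{\la\dn i}$. By \eqref{branch} we have $[e_i^{(r)}S^\la]=[C]$ and $e_i^{(r+1)}S^\la=0$, so $C$ is simple by Theorem \ref{simple}.

No two $i$-nodes are adjacent, so adding or deleting one does not affect whether another is addable or removable. Hence $\mu$ is a partition with $r$ removable $i$-nodes, and $\mu\dn i=\la\dn i$. So $[e_i^{(r)}S^\mu]=[C]$ and $e_i^{(r+1)}S^\mu=0$. By exactness, $S^\mu$ has a composition factor $D$ with $e_i^{(r)}D\cong C$ and $e_i^{(r+1)}D=0$. These conditions determine $D$, so $D\cong S^\la$.
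\end{proof}

\section{Hook partitions}\label{hooksec}

In this section we show that hooks can be recognised from composition factors. We begin with the trivial module. Its multiplicities in characteristic $0$ are known from canonical basis calculations (see Miyachi \cite{miyachi}), so we claim no novelty for the next statement. We prove it directly, using two classical properties of the Burau representation: its exterior powers afford the hook representations (see \cite{jones}), and for odd $n$ it becomes symplectic at $t=-1$.

\begin{propn}\label{triv}
Suppose $n=2m+1$.
\begin{enumerate}
\item The trivial module is a composition factor of $S^{(2k+1,1^{2m-2k})}$ for $0\ls k\ls m$.
\item If $\la$ is a partition of $n$ which is not a hook, then the trivial module is not a composition factor of $S^\la$.
\end{enumerate}
\end{propn}

\begin{proof}
We may assume $m\gs1$. Let $V$ be the free $\calo$-module with basis $v_1,\dots,v_{2m}$. In the reduced Burau representation, the braid generators $g_1,\dots,g_{2m}$ act on $V$ by
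\[g_jv_k=\begin{cases}
v_k+tv_j&(k=j-1)\\
-tv_j&(k=j)\\
v_k+v_j&(k=j+1)\\
v_k&(\text{otherwise}).
\end{cases}\]
Extend each $g_j$ to an automorphism of the exterior algebra $E=\bigoplus_kE^k$ of $V$, and of $E_K=K\otimes E$. On $K\otimes V$, the map $g_j$ fixes a hyperplane pointwise and has one further eigenvalue $-t$. So $(g_j-1)(g_j+t)=0$ on $E_K$, and $T_j\mapsto-g_j$ makes $E$ into an $\hh_{\calo,t}(\sn)$-module. At $t=1$ the matrices $g_j$ give the reflection representation of $\sn$, whose $k$th exterior power has character $\chi^{(n-k,1^k)}$. The sign in $T_j\mapsto-g_j$ conjugates this partition, so (G1) gives
\begin{equation}\label{ext}
E^k_K\cong S^{(k+1,1^{2m-k})}_{K,t}\qquad(0\ls k\ls2m).
\end{equation}

Now define
\[\omega=\sum_{b=1}^m(v_1+v_3+\dots+v_{2b-1})\wedge v_{2b},\qquad\Omega=v_1\wedge v_2\wedge\dots\wedge v_{2m}.\]
The $m$ summands of $\omega$ commute, square to zero and have product $\Omega$, so $\omega^m=m!\,\Omega$. Modulo $\pi$, the map $g_j$ sends $v_{j\pm1}$ to $v_{j\pm1}\pm v_j$ and fixes the other basis vectors. Hence, modulo $\pi E$,
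\begin{equation}\label{inv}
\begin{aligned}
g_{2c}\,\omega-\omega&\equiv v_{2c}\wedge\Bigl(\sum_{b>c}v_{2b}-\sum_{b\gs c}v_{2b}\Bigr)=0,\\
g_{2c-1}\,\omega-\omega&\equiv\Bigl(\sum_{a\ls c}v_{2a-1}-\sum_{a<c}v_{2a-1}\Bigr)\wedge v_{2c-1}=0.
\end{aligned}
\end{equation}
So for $0\ls k\ls m$ the image of $\omega^k$ in $E^{2k}/\pi E^{2k}$ is a non-zero vector on which every $T_j$ acts as $-1$. Together with \eqref{ext} and (G2), this proves (1).

For (2), we construct an element of $\hh_n$ which annihilates $S^\la$ but not the trivial module. Elements of $E_K^2$ are nilpotent and commute with each other, so their exponentials are defined and obey the usual rules. Put
\[u=\exp(\omega/\pi)=1+\frac\omega\pi+\dots+\frac\Omega{\pi^m}\in E_K.\]
By \eqref{inv} we have $(g_j\omega-\omega)/\pi\in E^2$, and the exponential of this element lies in $E$ because $\bbq\subset\calo$. So for $z\in E$,
\[g_j(u\wedge z)=u\wedge\exp\bigl((g_j\omega-\omega)/\pi\bigr)\wedge g_jz\in u\wedge E.\]
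It follows that $T_wu\in u\wedge E$ for every $w\in\sn$. For $z\in E_K$, let $\phi(z)$ be the coefficient of $\Omega$ in $u^{-1}\wedge z$. Then $\phi(T_wu)\in\calo$ for every $w$, so
\[y=\sum_{w\in\sn}\phi(T_wu)\,t^{-\ell(w)}T_{w^{-1}}\]
lies in $\hh_{\calo,t}(\sn)$. By \eqref{ext} and (G3), $y$ annihilates $S^\la_{K,t}$. Hence its image $\bar y\in\hh_n$ annihilates $S^\la$.

On the trivial module, $y$ acts as the scalar $\phi(xu)$, where $x=\sum_wT_w$. Since $T_jx=tx$ for all $j$, the element $x$ annihilates every non-trivial simple $\hh_{K,t}(\sn)$-module. So by \eqref{ext} it annihilates $E^k_K$ for $k<2m$, and acts on $\Omega$ as $\sum_wt^{\ell(w)}$. As $\phi(\Omega)=1$, we obtain
\[\phi(xu)=\frac1{\pi^m}\sum_{w\in\sn}t^{\ell(w)}=\frac1{(1+t)^m}\prod_{k=1}^{2m+1}(1+t+\dots+t^{k-1}).\]
A factor with $k$ odd takes the value $1$ at $t=-1$, and the factor with $k=2c$ equals $(1+t)(1+t^2+\dots+t^{2c-2})$. So $\bar y$ acts on the trivial module as $m!\neq0$, and the trivial module cannot be a composition factor of $S^\la$.
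\end{proof}

\begin{rmk}
The lattice $u\wedge E$ was suggested by one of the solutions of the Yang--Baxter equation in Hietarinta's list \cite{hiet}, which adds a corner entry to the $R$-matrix of $\mathfrak{gl}(1|1)$.
\end{rmk}

\begin{cory}\label{hook}
Suppose $\eta$ is a hook. Then $S^\eta$ has a composition factor $D$ such that $[S^\kappa:D]=0$ whenever $\kappa$ is not a hook.
\end{cory}

\begin{proof}
Let $r$ be the number of removable $1$-nodes of $\eta$. Deleting them leaves a hook $(a,1^b)$ with $a$ odd and $b$ even. By \eqref{branch} and Proposition \ref{triv}(1), $e_1^{(r)}S^\eta$ has a trivial composition factor. Hence so does $e_1^{(r)}D$, for some composition factor $D$ of $S^\eta$.

If $[S^\kappa:D]>0$, then $e_1^{(r)}S^\kappa$ also has a trivial composition factor. By \eqref{branch} and Proposition \ref{triv}(2), we can then obtain a hook by deleting $1$-nodes from $\kappa$. Since $(2,2)$ is a $0$-node, $\kappa$ is itself a hook.
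\end{proof}

\section{Diagonal hooks}\label{diagsec}

Define the \emph{depth} of a node by $\dep(a,b)=\min\{a,b\}$. The nodes of $\la$ of depth $k$ form its $k$th \emph{diagonal hook}. We write $\hat\la$ for the partition obtained by deleting the first diagonal hook of $\la$ and translating the remaining nodes by $(-1,-1)$.

\begin{propn}\label{deep}
Suppose $\la$ and $\mu$ are partitions of $n$, and that $\mu$ is obtained from $\la$ by deleting a node $\fkr$ and adding a node $\fka$ with $\dep\fkr<\dep\fka$. Then $[S^\la]\not\ls[S^\mu]$.
\end{propn}

\begin{proof}
Let $\eta$ be the first diagonal hook of $\la$, put $h=|\eta|$, and choose $D$ as in Corollary \ref{hook}. Define an additive map from the Grothendieck group of $\hh_n$ to that of $\hh_{n-h}$ by
\[\Phi[M]=\sum_{D'}\,[\Res M:D\otimes D']\,[D'],\]
summing over the simple $\hh_{n-h}$-modules $D'$. This map preserves $\ls$, so it suffices to show that $\Phi[S^\la]\not\ls\Phi[S^\mu]$. For any partition $\nu$ of $n$, \eqref{lr} gives
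\[\Phi[S^\nu]=\sum_{\kappa,\sigma}\,[S^\kappa:D]\,c^\nu_{\kappa\sigma}\,[S^\sigma],\]
and the only $\kappa$ which contribute are hooks of size $h$ contained in $\nu$. For $\nu=\la$ the only such hook is $\eta$, so $\Phi[S^\la]=d\,[S^{\hat\la}]$, where $d=[S^\eta:D]>0$. Now we use induction on $\dep\fkr$, noting that $\dep\fka>1$.
\begin{itemize}
\item If $\dep\fkr=1$, then the first diagonal hook of $\mu$ has size $h-1$. So $\mu$ contains no hook of size $h$, and $\Phi[S^\mu]=0$, whereas $\Phi[S^\la]$ is the class of a non-zero module.
\item If $\dep\fkr>1$, then the first diagonal hook of $\mu$ is $\eta$, so $\Phi[S^\mu]=d\,[S^{\hat\mu}]$. The pair $\hat\la,\hat\mu$ satisfies the hypothesis with both depths reduced by $1$, so $[S^{\hat\la}]\not\ls[S^{\hat\mu}]$ by induction.\qedhere
\end{itemize}
\end{proof}

Comparing Proposition \ref{deep} with Lemma \ref{move}(2) gives our criterion.

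\begin{cory}\label{crit}
Suppose $\la$ has a removable node $\fkr$ and an addable node $\fka$ of the same residue, with $\dep\fkr<\dep\fka$. Then $S^\la$ is reducible.
\end{cory}

\begin{eg}
Take $\la=(4^2,2^2)$, which is treated in \cite{fl} by constructing a homomorphism from a permutation module. The nodes $\fkr=(2,4)$ and $\fka=(3,3)$ both have residue $0$, so if $S^\la$ were irreducible it would be a composition factor of $S^{(4,3^2,2)}$. Stripping off the common first diagonal hook would then give $[S^{(3,1^2)}]\ls[S^{(2^2,1)}]$. But the first of these modules has a trivial composition factor, and the second does not.
\end{eg}

\section{Proof of Theorem \ref{main}}\label{pfsec}

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{ratsec} we may take $\bbf=\bbq$. We use induction on $|\la|$. Let $l$ be minimal such that the $l$th ladder of $\la$ is disconnected, and let $i$ be the residue of the nodes in $\call_l$.

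If $\la$ has a removable node of residue $1-i$, then $\la\dn{(1-i)}$ is a smaller partition with the same $l$th ladder. Its Specht module is reducible by induction, and so $S^\la$ is reducible by Lemma \ref{move}(1). We may therefore assume that every removable node of $\la$ has residue $i$.

Choose $a<b<c$ as in \eqref{disc}, and put $d=l+1-b$ and $\fka=(b,d)$, so that $b,d\gs2$. As in \cite[\S6]{fl}, the minimality of $l$ forces $\fka$ to be addable. Indeed, the $(l-1)$th ladder of $\la$ is connected and contains $(a,l-a)$ and $(c-1,l+1-c)$, so it contains $(b-1,d)$ and $(b,d-1)$.

Since $\fka$ is addable, row $b-1$ of $\la$ is longer than row $b$, and column $d-1$ is longer than column $d$. So the last node of row $b-1$ and the last node of column $d-1$ are both removable, and hence have residue $i$. Their depths are at most $b-1$ and $d-1$ respectively, so one of them has depth less than $\min\{b,d\}=\dep\fka$. As $\fka$ also has residue $i$, Corollary \ref{crit} shows that $S^\la$ is reducible.
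\end{proof}

\end{document}
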